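\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ve}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\hZ}{\widehat Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\parskip 5pt

\title{Classification of the Geometric Flows of Curves and Lax Representations
of the Two-Component Camassa-Holm Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the zero-curvature representations of the two-component Camassa-Holm
equation, and of the Camassa-Holm equation itself, of arbitrary order and with values
in an arbitrary finite-dimensional real Lie algebra. Near a generic point, each of them
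is gauge equivalent to the sum of a homomorphic image of the standard Lax pair and a
nilpotent representation commuting with it. Hence every motion of curves that these
equations induce in Euclidean space has abelian frame equations, and the known complex
Lakshmanan equivalence cannot be made real there. In Minkowski space we give a real,
invertible equivalence with a generalized Heisenberg ferromagnet equation, and we prove
that it accounts for all non-abelian motions.

\vskip 0.4cm
\noindent{\bf Mathematics Subject Classification}. 35Q53, 37K25, 37K30, 37K35\newline
{\bf Key words}: Camassa-Holm equation, motion of space curves, spin systems,
gauge equivalence, zero-curvature representation, loop algebra.
\end{abstract}

\section{Introduction}

The Camassa-Holm equation (CHE) \cite{CH}
\begin{equation}
m_t+um_x+2mu_x=0,\qquad m=u-u_{xx}+\kappa/2, \label{che}
\end{equation}
and its two-component extension (2-CHE) \cite{OR,CLZ,CI} are integrable models of
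shallow water waves. Following Hasimoto and Lakshmanan \cite{Ha,La}, one tries to read
such an equation as the compatibility condition for the frame of a moving curve. The
tangent vector then solves a generalized Heisenberg ferromagnet equation (gHFE).

Taishiyeva et al.\ \cite{T} proposed an equivalence of this kind between the 2-CHE and
the M-CVI spin equation. Their Frenet-Serret matrix contains the curvature $\kappa_1=i$,
so it lies in $so(3,\C)$ and does not define a curve in $\R^3$. Moreover, their
expression for $\rho^2$ through the spin matrix $A$ is a multiple of
${\rm tr}(A_x^2)+2\det A_x$, which vanishes for traceless $A$. It is therefore natural to
ask which real motions of curves the 2-CHE induces, and in which geometries.

We answer this question for frame equations whose coefficients depend on $x$, $t$ and any
finite number of $x$- and $t$-derivatives of the solution. The main result is
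Theorem~\ref{main}. It says that, up to a gauge transformation and a commuting nilpotent
summand, all such equations come from one Lax pair through homomorphisms of the loop
algebra $sl(2,\R)[\zeta,\zeta^{-1}]$. Theorem~\ref{curves} then excludes non-abelian
motions in Euclidean spaces and spheres, and lists all of them in Minkowski space
$\R^{2,1}$.

Particular geometric realizations of Camassa-Holm type equations were found in
\cite{CQ,Re,QSY}. Systems of this type that describe surfaces of constant curvature are
classified, within a prescribed form, in \cite{GKS}. The closest results to ours are
those of Igonin and Manno \cite{Ig,IM}. They extended the Wahlquist-Estabrook method
\cite{WE} to arbitrary order and described, up to nilpotent ideals, the resulting
algebras for the KdV, Krichever-Novikov and some other evolution equations. The CHE and
the 2-CHE are not of that evolutionary form, and we know of no earlier classification
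for them. Sections 2--4 put known constructions into the real form that we need, and
their sources are named there. The new argument is in Section 5.

Section 2 introduces the gHFE. In Section 3 we write the 2-CHE in characteristic
variables and describe its jets. Section 4 gives the real Lakshmanan equivalence,
Section 5 the classification, and Section 6 a summary.

\section{A real gHFE}

\subsection{Equation}

We identify $\R^{2,1}$ with $\fs=sl(2,\R)$, where $\ip XY=\frac12{\rm tr}\,XY$ and
$\ip XX=-\det X$. For $X\ne0$ the map ${\rm ad}\,X$ has kernel $\R X$ and image
$X^\perp$. Fix $\sigma\in\{1,-1,0\}$ and a real $\beta\neq0$. Our spin system for
$A(y,s),W(y,s)\in\fs$ is
\begin{equation}
A_s=W_y=\beta[W,A],\qquad \ip AA=-\sigma,\qquad \ip WW=\frac1{16\beta^4}. \label{spin}
\end{equation}
It is the Lorentzian form of the model of Pohlmeyer, Lund and Regge \cite{Po,LR}.

\subsection{Lax representation}

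The two differential equations in (\ref{spin}) express the compatibility, for all
$\zeta$, of
\begin{equation}
\Phi_y=(\zeta-\beta)A\Phi,\qquad \Phi_s=\beta(1-\beta\zeta^{-1})W\Phi .
\end{equation}

\section{2-CHE}

\subsection{Equation}

We consider
\begin{equation}
m_t+um_x+2mu_x+\sigma\rho\rho_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad m=u-u_{xx}.
\label{2ch}
\end{equation}
The constant $\kappa$ has been removed by a Galilean transformation. The sign
$\sigma=-1$ is that of \cite{CLZ,T}, and $\sigma=1$ is that of \cite{CI}. The value
$\sigma=0$ will be used for the CHE. We work on the dense open set of jets with
$\rho\neq0$.

\subsection{Reciprocal transformation}

As in \cite{CLZ}, let $dy=\rho\,dx-\rho u\,dt$ and $s=t$. The total derivatives
$D_y=\rho^{-1}D_x$ and $D_s=D_t+uD_x$ commute exactly when the second equation in
(\ref{2ch}) holds. Put
\begin{gather}
\alpha=u+u_x,\qquad p=e^x,\qquad
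q=e^{-x}\bigl(u^2-u_x^2+\sigma\rho^2-2D_s\alpha\bigr), \label{pq}\\
S=\frac1\rho\begin{pmatrix}\alpha&e^x\\-e^{-x}(\alpha^2+\sigma\rho^2)&-\alpha\end{pmatrix},
\quad B=\frac12\begin{pmatrix}0&-p\\q&0\end{pmatrix},
\quad N=\frac14\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \label{SB}
\end{gather}
The entries of $S$ are suggested by the string formulation of the spectral problem
\cite{EK}. Consider the coupled dispersionless system of Kakuhata and Konno \cite{KK},
\begin{equation}
D_sS=[B,S],\qquad D_yB=[S,N],\qquad \det S=\sigma . \label{ko}
\end{equation}
Its differential equations are
\begin{equation}
D_yp=S_{12},\quad D_sS_{12}=pS_{11},\quad
D_sS_{11}=-\tfrac12(pS_{21}+qS_{12}),\quad D_yq=S_{21}. \label{ko2}
\end{equation}
The equation for $S_{21}$ follows from these when $S_{12}\ne0$, because $\det S$ is
constant. Since $D_s\rho=-u_x\rho$, the functions (\ref{pq})--(\ref{SB}) satisfy the
first three equations. Using $\alpha_x-\alpha=-m$, we also find
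\[
\rho e^x(D_yq-S_{21})=2(m_t+um_x+2mu_x+\sigma\rho\rho_x).
\]
Conversely, take a solution of (\ref{ko}) with $p>0$, $p_y\neq0$, and put
\begin{equation}
x=\log p,\qquad t=s,\qquad u=p_s/p,\qquad \rho=p/p_y. \label{inv}
\end{equation}
Then $\pp_y=\rho^{-1}\pp_x$ and $\pp_s=\pp_t+u\pp_x$, which gives the equation for
$\rho$. The first three equations in (\ref{ko2}) and $\det S=\sigma$ give back
(\ref{pq})--(\ref{SB}), and the fourth gives the equation for $m$. This proves the
following statement.

\begin{thm}\label{rec}
The substitutions (\ref{pq})--(\ref{SB}) and (\ref{inv}) are mutually inverse. Locally
they identify the 2-CHE for $\rho\ne0$ with the system (\ref{ko}) for $p>0$, $p_y\ne0$.
\end{thm}

\subsection{Lax representation}

Write $\ve=\zeta^{-1}$. The differential equations (\ref{ko}) are the compatibility
conditions of
\begin{equation}
D_y\Psi=\zeta S\Psi,\qquad D_s\Psi=(\ve N+B)\Psi . \label{lax}
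\end{equation}
This is the standard Lax pair. Indeed, for a column solution with first entry $\psi_1$,
the function $\phi=e^{-x/2}\psi_1$ satisfies
$\phi_{xx}=(\frac14-\zeta m-\sigma\zeta^2\rho^2)\phi$ and
$\phi_t=-(\frac1{2\zeta}+u)\phi_x+\frac12u_x\phi$.

\subsection{Jets and formal series}\label{jets}

Let $\sigma=\pm1$. A \emph{local function} is a smooth function of $x$, $t$ and finitely
many derivatives of $u,\rho$, restricted to the jets that satisfy (\ref{2ch}) and its
differential consequences. Put $a=(S_{11},S_{12})$ and $b=(p,q)$. The system (\ref{ko2})
is solved for $D_sa$ and $D_yb$, with one equation for each unknown, so it has no further
integrability conditions. By Theorem~\ref{rec}, the local functions are therefore the
smooth functions of finitely many of the independent coordinates
\[
s,\qquad a_k=D_y^ka,\qquad b_k=D_s^kb\qquad(k\ge0).
\]
Differentiating (\ref{ko}) gives two facts:
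\begin{itemize}
\item[(J1)] $D_sa_k$ depends only on the $a_j$ and on $b_0$, and is affine in $b_0$;
\item[(J2)] $D_yb_k$ is linear in $S$, with coefficients depending only on
$b_0,\dots,b_{k-1}$.
\end{itemize}

Following an idea of \cite{FNR,FF}, we replace these coordinates by the coefficients of
$\fs$-valued formal series $R=S+\ve R_1+\cdots$ and $Q=N+\zeta Q_1+\cdots$ such that
\begin{equation}
\ve D_yR=[S,R],\quad \ip RR=-\sigma;\qquad
\zeta D_sQ=[N+\zeta B,Q],\quad \ip QQ=\tfrac1{16}. \label{RQ}
\end{equation}
Suppose that $R^{(k)}=\sum_{j\le k}\ve^jR_j$ satisfies the first two equations modulo
$\ve^{k+1}$. Pairing the first with $R^{(k)}$ shows that $D_yR_k\in S^\perp$. Since
${\rm ad}\,S$ is invertible on $S^\perp$, the equation $[S,R_{k+1}]=D_yR_k$ determines
the component of $R_{k+1}$ in $S^\perp$. The normalization determines the component
along $S$. By induction, the component of $R_k$ in $S^\perp$ is an invertible affine
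function of $a_k$, with coefficients depending on the lower $a_j$. The same argument
constructs $Q$, and the off-diagonal part of $Q_{k+1}$ is an invertible affine function
of $b_k$.

Next let $\Delta=D_sR-[\ve N+B,R]$. The compatibility of (\ref{lax}) gives
$\ve D_y\Delta=[S,\Delta]$, and clearly $\ip\Delta R=0$. The lowest coefficient of
$\Delta$ thus commutes with $S$ and is orthogonal to $S$. Hence $\Delta=0$. Treating $Q$
in the same way, we obtain
\begin{equation}
D_sR=[\ve N+B,R],\qquad D_yQ=[\zeta S,Q]. \label{RQ2}
\end{equation}

Let $J^n$ be the manifold of normalized series $R$ modulo $\ve^{n+1}$ with
$S_{12}\neq0$. It has dimension $2n+2$, and the functions on the spaces $J^n$ are
exactly the functions of the $a_k$. For $X=X_0+\ve X_+\in\fs[\ve]$, where $X_0\in\fs$,
define a vector field on every $J^n$ by $Z_XR=[X,R]$. Evaluating both sides on $R$, we
get
\begin{equation}
[Z_X,Z_Y]=-Z_{[X,Y]},\qquad [D_y,Z_X]=Z_{[X_+,S]},\qquad D_s=\pp_s+Z_{\ve N+B}
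\label{Z}
\end{equation}
on functions of $s$ and the $a_k$. Here and below, a subscript that depends on the point
is understood pointwise.

If $[X,R]\equiv0$ modulo $\ve^{n+1}$, then $X_0$ is a multiple of $S$. Subtracting that
multiple of $R$ and repeating, we get $X\equiv c(\ve)R$. Thus $X\mapsto Z_X$ has rank
$3(n+1)-(n+1)=\dim J^n$, and we have:
\begin{itemize}
\item[(J3)] the $Z_X$ span each tangent space of $J^n$, and $Z_X$ vanishes at
$R\in J^n$ exactly when $X\equiv c(\ve)R$ modulo $\ve^{n+1}$ for a polynomial $c$.
\end{itemize}
The same count shows that the fields $Z'_XQ=[X,Q]$, $X\in\zeta\fs[\zeta]$, span the
tangent spaces in the variables $b_0,\dots,b_n$.

\subsection{Reduction to the CHE}

For the CHE we work where $m\ne0$ and set $\sigma=0$, $\rho=|m|^{1/2}$,
$\delta={\rm sign}\,m$. Then (\ref{2ch}) is equivalent to (\ref{che}) with $\kappa=0$.
For $w=S_{11}/S_{12}=\alpha e^{-x}$, the relation $m=\delta\rho^2$ reads
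$S_{12}=-\delta/w_y$. So (\ref{ko}) becomes
\[
S=-\frac\delta{w_y}\begin{pmatrix}w&1\\-w^2&-w\end{pmatrix},\qquad
w_s=-\tfrac12(pw^2+q),\qquad p_y=S_{12},\qquad q_y=S_{21}.
\]
We now take $a=w$. Again $s,a_k,b_k$ are coordinates, and (J1) and (J2) hold. The matrix
$S$ depends on $a_0,a_1$ and is proportional to $1/a_1$.

The series $Q$ is unchanged. To construct $R$, put $H=S_y$,
$\varkappa=-\frac12\ip{H_y}{H_y}$ and $F=H_y-\varkappa S$. The only nonzero products of
$S,H,F$ are $\ip HH=1$ and $\ip SF=-1$, and
\[
F_y=\varkappa H,\qquad [S,H]=2\delta S,\qquad [S,F]=2\delta H .
\]
Define $r=1+\ve r_1+\cdots$ by the Gelfand-Dickey type recursion
$r^2=1+\frac14\delta\ve(r_y^2-2rr_{yy}+2\varkappa r^2)$, and let
\[
R=rS+\tfrac12\delta\ve\bigl((r_{yy}-\varkappa r)S-r_yH+rF\bigr).
\]
Then $\ip RR=-\delta\ve$, which is the normalization in this case. The $H$- and
$F$-components of $\ve D_yR-[S,R]$ vanish identically. Pairing with $R$ shows that the
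$S$-component vanishes too.

Up to terms of lower order, $\varkappa=-a_3/a_1$, $r_1=\delta\varkappa/4$ and
$r_{j+1}=-\delta D_y^2r_j/4$. Also $R_1=\delta(2F-\varkappa S)/4$. For $j\ge2$ the
leading parts of the $H$- and $S$-components of $R_j$ are $-\delta D_yr_{j-1}/2$ and
$-r_j$. So for each $j\geq1$, the class of $R_j$ modulo $S$ is a nonconstant affine
function of $a_{2j}$, and $a_{2j+1}$ moves $R_j$ along $S$ at a nonzero rate. Hence
$a_0,\dots,a_{2n+1}$ are coordinates on $J^n$.

Finally, the lowest coefficient of $\Delta$ commutes with $S$, so
$\Delta=\lambda\ve^kR+\ve^{k+1}Y+\cdots$. The equation for $\Delta$ gives
$[S,Y]=\lambda_yS$, whence $Y\in S^\perp$. Then $\ip\Delta R=0$ forces $\lambda=0$.
Thus (\ref{RQ2}), (\ref{Z}) and (J3) hold for the CHE as well.

\section{Motion of space curves. Real Lakshmanan equivalence}

Take a solution of (\ref{2ch}), and let $\Psi\in SL(2,\R)$ solve (\ref{lax}) at
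$\zeta=\beta$. Put $A=\Psi^{-1}S\Psi$ and $W=-\beta^{-2}\Psi^{-1}N\Psi$. By (\ref{ko}),
both $A_s$ and $W_y$ equal $\beta^{-1}\Psi^{-1}[S,N]\Psi=\beta[W,A]$. So (\ref{spin})
holds, and
\begin{equation}
d\gamma=A\,dy+W\,ds \label{sym}
\end{equation}
defines a real moving curve in $\R^{2,1}$. It satisfies the Lund-Regge equation
\begin{equation}
\gamma_{ys}=\beta[\gamma_s,\gamma_y],\qquad \ip{\gamma_y}{\gamma_y}=-\sigma,\qquad
\ip{\gamma_s}{\gamma_s}=\frac1{16\beta^4}. \label{lr}
\end{equation}
This is Sym's construction \cite{Sy}; see also \cite{DR} for the Lund-Regge geometry of
coupled dispersionless systems. From $\gamma_{yy}=\Psi^{-1}S_y\Psi$ we find
\[
\ip{\gamma_{yy}}{\gamma_{yy}}
=\Bigl(S_{12}D_y\frac{S_{11}}{S_{12}}\Bigr)^2+\sigma\Bigl(\frac{D_yS_{12}}{S_{12}}\Bigr)^2
=\frac{m^2+\sigma(\rho-\rho_x)^2}{\rho^4}.
\]
The curve is spacelike for $\sigma=-1$ and timelike for $\sigma=1$, with arc length $y$.
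For the CHE it is a null curve with $\ip{\gamma_{yy}}{\gamma_{yy}}=1$.

Conversely, let $\gamma$ solve (\ref{lr}). Choose $\Psi$ with
$\Psi\gamma_s\Psi^{-1}=-\beta^{-2}N$, and put $S=\Psi\gamma_y\Psi^{-1}$. Write
$\Psi_s\Psi^{-1}=\beta^{-1}N+B+\nu N$ with $B$ off-diagonal. Computing $(\gamma_s)_y$ and
$(\gamma_y)_s$ from (\ref{lr}) gives
\[
\Psi_y\Psi^{-1}=\beta S+\mu N,\qquad S_s=[B+\nu N,S]
\]
for some function $\mu$. The identity $\Psi_{ys}=\Psi_{sy}$ becomes
\[
(\mu_s-\nu_y)N-B_y+[S,N]+\mu[N,B]=0 .
\]
Its diagonal part shows that $\mu\,dy+\nu\,ds=d\theta$ locally. Replacing $\Psi$ by
$e^{-\theta N}\Psi$ makes $\mu=\nu=0$, and we obtain (\ref{ko}). The remaining freedom is
conjugation of $S,B$ by a constant diagonal matrix. It multiplies $p$ by a constant, and
we use it to make $p>0$ where $p\ne0$. Together with Theorem~\ref{rec}, this gives the
equivalence.

\begin{thm}\label{real}
Locally, (\ref{sym}) and (\ref{inv}) give a bijection between solutions of the 2-CHE
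with $\rho\ne0$, modulo shifts of $x$, and real solutions of (\ref{lr}) with
$pp_y\neq0$, modulo shifts of $y$ and orientation-preserving isometries. The derivatives
$A=\gamma_y$, $W=\gamma_s$ solve the gHFE (\ref{spin}).
\end{thm}

\section{Gauge equivalence}

In this section the equation is either the 2-CHE with $\sigma=\pm1$ or the CHE.

\subsection{Zero-curvature representations}

Let $\fg$ be a finite-dimensional real Lie algebra, realized by matrices, and let $G$ be
its connected group. A \emph{zero-curvature representation} (ZCR) is a pair of
$\fg$-valued local functions on an open set of jets such that
\begin{equation}
D_sU-D_yV+[U,V]=0 . \label{zcr}
\end{equation}
Any compatible frame equations $\Psi_x=\mathcal U\Psi$, $\Psi_t=\mathcal V\Psi$ with
local coefficients take this form with $U=\mathcal U/\rho$, $V=\mathcal V+u\,\mathcal U$.
A $G$-valued local function $g$ acts by the gauge transformation
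\[
U\mapsto g^{-1}Ug-g^{-1}D_yg,\qquad V\mapsto g^{-1}Vg-g^{-1}D_sg .
\]
The operators $\nabla_y=D_y-{\rm ad}\,U$ and $\nabla_s=D_s-{\rm ad}\,V$ commute, and
(\ref{zcr}) reads $D_sU=\nabla_yV$. Every homomorphism
$\varphi:\fs[\zeta,\zeta^{-1}]\to\fg$ gives a ZCR
\[
L_\varphi=\bigl(\varphi(\zeta S),\ \varphi(\zeta^{-1}N+B)\bigr).
\]

Call a ZCR \emph{irreducible} if no gauge transformation on any nonempty open subset
takes it into a proper subalgebra of $\fg$. In Sections 5.2--5.5 we assume that $(U,V)$
is irreducible and that $\fg$ has zero centre, and we transform $(U,V)$ into some
$L_\varphi$. We pass to smaller nonempty open sets freely, and take them to be coordinate
boxes.

\subsection{Flat sections}

First let $I$ be a scalar local function with $D_yI=0$. If $a_k$ is the highest of the
$a_j$ in $I$, then the coefficient of $a_{k+1}$ in $D_yI$ is $\pp I/\pp a_k$, which must
vanish. (For the CHE and $k=0$, the other terms are proportional to $1/a_1$.) So $I$
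contains no $a_k$, and $Z'_{\zeta S}I=0$ by (\ref{RQ2}). The values of $S$ on an open set
span $\fs$, and $\zeta\fs$ generates $\zeta\fs[\zeta]$. Hence all $Z'_X$ annihilate $I$,
and $I$ depends only on $s$.

Now suppose that $\nabla_yc=0$ has a nonzero $\fg$-valued local solution. Among all open
subsets, choose one that carries the largest number of pointwise independent solutions
$c_1,\dots,c_l$. Every solution there is a combination of these. Its coefficients are
annihilated by $D_y$, so they depend only on $s$. In particular
$\nabla_sc_i=\sum_jM_{ij}(s)c_j$. Solving a linear ODE in $s$, we obtain a nowhere
vanishing $c$ with $\nabla_yc=\nabla_sc=0$.

We may assume that $\mathcal W=[\fg,c]$ has constant dimension. This bundle is preserved
by $\nabla_y$ and $\nabla_s$. By (J1) and (J2), differentiation of the two equations for
$c$ gives
\[
\frac{\pp c}{\pp b_j}=\Bigl[\frac{\pp V}{\pp b_{j+1}},c\Bigr]
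-\nabla_s\frac{\pp c}{\pp b_{j+1}},\qquad
\frac{\pp c}{\pp a_j}=\Bigl[\frac{\pp U}{\pp a_{j+1}},c\Bigr]
-\nabla_y\frac{\pp c}{\pp a_{j+1}} .
\]
By downward induction on $j$, all these derivatives lie in $\mathcal W$. (For the CHE the
second formula holds for $j\geq1$, and the case $j=0$ follows from $D_yc\in\mathcal W$
and $a_1\ne0$.) Since $D_sc\in\mathcal W$, also $\pp_sc\in\mathcal W$.

Thus $dc=[\Xi,c]$ for a smooth $\fg$-valued one-form $\Xi$ in finitely many variables.
Integrating $\Xi$ along rays from a point, we get $c=gc_0g^{-1}$ with $c_0\neq0$
constant. The gauge transformation $g$ takes $(U,V)$ into the centralizer of $c_0$, which
is a proper subalgebra. This contradiction proves the lemma on which the remaining steps
rest.

\begin{lem}\label{van}
If $(U,V)$ is irreducible and $\fg$ has zero centre, then every $\fg$-valued local
function $c$ with $\nabla_yc=0$ on an open set vanishes there.
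\end{lem}

\subsection{Elimination of the time derivatives}

Say that a function has order $\le l$ if it contains no $b_j$ with $j>l$. Choose $l\ge0$
such that $V$ has order $\le l$ and $U$ has order $\le l-1$. By (J1), $D_sU$ is affine in
$b_l$. By (J2), $\pp/\pp b_l$ commutes with $D_y$ on functions of order $\le l$.
Differentiating $D_sU=\nabla_yV$ twice in $b_l$ and applying Lemma~\ref{van}, we get
\[
V=V_0+V_1b_l^1+V_2b_l^2,
\]
where $b_l^1,b_l^2$ are the components of $b_l$ and each $V_i$ has order $\le l-1$.

Let $l\ge1$ and $\pp_i=\pp/\pp b^i_{l-1}$. The coefficient of $b_l^i$ in (\ref{zcr})
gives $\pp_iU=\nabla_yV_i$. So the operators $\pp_i-V_i$, $i=1,2$, commute with $D_y-U$
on functions of order $\le l-1$. Their commutator is a $\fg$-valued function annihilated
by $\nabla_y$, and hence is zero. The Frobenius theorem gives $g$ of order $\le l-1$ with
$\pp_ig=V_ig$. After this gauge transformation $V_1=V_2=0$, and so $\pp_iU=0$. We have
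lowered $l$ by one.

Repeating this, we reach $l=0$. Then $V=V_0+v_B$, where $v_\xi$ is linear in the
off-diagonal matrix $\xi\in N^\perp$, and $U,V_0,v_\xi$ are functions of $s$ and of a
point of some $J^n$. By (\ref{Z}) and $D_yB=[S,N]$, equation (\ref{zcr}) splits into
\begin{equation}
\nabla_yv_\xi=Z_\xi U\quad(\xi\in N^\perp),\qquad
\nabla_yV_0=(\pp_s+Z_{\ve N})U+v_{[N,S]} . \label{split}
\end{equation}

\subsection{Action of the current algebra}

Put $\mathcal D=D_y-U$, $T=\pp_s+Z_{\ve N}-V_0$ and $\hZ_X=Z_X-v_X$. Then (\ref{split})
says that $[\mathcal D,\hZ_\xi]=0$ and $[\mathcal D,T]=\hZ_{[N,S]}$. We extend $v$
linearly to $\fs[\ve]$ so that
\begin{equation}
[\mathcal D,\hZ_X]=\hZ_{[X_+,S]},\qquad [\hZ_X,\hZ_Y]=-\hZ_{[X,Y]} . \label{ops}
\end{equation}
By (\ref{Z}), these two identities are equivalent to
\begin{align}
\nabla_yv_X&=Z_XU+v_{[X_+,S]}, \label{A}\\
Z_Xv_Y-Z_Yv_X&=[v_X,v_Y]-v_{[X,Y]}. \label{B}
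\end{align}

Suppose that $v$ is defined and satisfies (\ref{A}) in degrees below $k$, and that
(\ref{B}) holds in total degrees below $k$. By Lemma~\ref{van}, equation (\ref{A}) has at
most one solution $v_X$ for each $X\in\ve^k\fs$. The $X$ for which it is solvable form a
subspace.

Let $X=\ve^i\xi$ and $Y=\ve^j\eta$, with $i+j=k$, be two elements for which (\ref{A}) has
been solved. If $k=0$, then $[\hZ_X,\hZ_Y]$ commutes with $\mathcal D$. If $k\ge1$, the
Jacobi identity and the induction hypothesis give
\begin{equation}
[\mathcal D,[\hZ_X,\hZ_Y]]
=-\hZ_{\ve^{k-1}([[\xi,S],\eta]+[\xi,[\eta,S]])}
=-\hZ_{\ve^{k-1}[[\xi,\eta],S]} . \label{jac}
\end{equation}
For $j=0$ the second term in the middle comes from $Z_\eta S=[\eta,S]$, and the case
$i=0$ is symmetric. In all cases $-[\hZ_X,\hZ_Y]$ supplies the solution of (\ref{A}) for
$[X,Y]$, and (\ref{B}) follows by uniqueness.

These brackets reach all of $\ve^k\fs$. For $k=0$, the space $N^\perp$ generates $\fs$.
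For $k=1$, the calculation (\ref{jac}) with $T$ in place of $\hZ_X$ solves (\ref{A}) on
$\ve[N,\fs]=\ve N^\perp$, and brackets with $\fs$ give the rest. For $k\ge2$, take
$i,j\ge1$. This proves (\ref{ops}). All $v_X$ arise from commutators of operators on
$\R\times J^n$, so they are functions on this one space.

The operator $T-\hZ_{\ve N}=\pp_s-(V_0-v_{\ve N})$ commutes with $\mathcal D$. Solving an
ODE in $s$, we gauge it to $\pp_s$. Then $\pp_sU=0$. Differentiating (\ref{A}) in $s$ and
using Lemma~\ref{van}, we get $\pp_sv_X=0$ by induction on the degree. After enlarging
$n$, the function $U$ and all the $v_X$ are defined on $J^n$, and
\begin{equation}
V=v_{\ve N+B}. \label{V}
\end{equation}

\subsection{Normal form}

We first show that $v$ vanishes on a nonzero ideal. For $X\in\ve^{n+1}\fs[\ve]$ the field
$Z_X$ is zero on $J^n$. By (\ref{B}), at each point $z$ the map $X\mapsto v_X(z)$ is
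therefore a homomorphism on $\ve^{n+1}\fs[\ve]$. Let $d=\dim\fg$. Counting dimensions, we
find a nonzero $c\in\ve^{n+1}\R[\ve]$ of degree at most $n+1+3d$ with $v_{c\xi}(z)=0$ for
all $\xi\in\fs$. Taking brackets with $\ve^{n+1}\fs[\ve]$ shows that $\ve^{n+1}c$ lies in
\[
K(z)=\{h\in\ve^{n+1}\R[\ve]:\ \deg h\le2n+2+3d,\ \
v_{hX}(z)=0\ \text{ for all }X\in\fs[\ve]\}.
\]
On an open set where its dimension is minimal, $K$ is a nonzero smooth subbundle of a
trivial bundle. For a smooth section $h$, formula (\ref{B}) gives
\[
0=Z_Y(v_{hX})=v_{(Z_Yh)X}+[v_Y,v_{hX}]-v_{h[Y,X]}=v_{(Z_Yh)X}.
\]
So $Z_Yh$ is again a section, and $K$ is constant by (J3). Fix a nonzero $h\in K$ and
write
\[
h=\ve^kf,\qquad f(0)\ne0,\qquad k\ge n+1 .
\]

Next we remove the factor $\ve^k$. Let $c\in\R[\ve]$ and $X=fcR^{(k)}$, which depends on
the point. Then $Z_XU=0$ by (J3). Since $\ve D_yR=[S,R]$, we also have
\[
D_yX+[X_+,S]=fc\bigl(D_yR^{(k)}-\ve^{-1}[S,R^{(k)}]\bigr)=hc\,D_yR_k .
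\]
Now (\ref{A}) and the Leibniz rule give $\nabla_y(v_X)=v_{hcD_yR_k}=0$. By
Lemma~\ref{van}, $v_X=0$.

The polynomial $f$ is invertible modulo every power of $\ve$. So by (J3), the map
$X\mapsto Z_X$ sends $f\fs[\ve]$ onto each tangent space of $J^{k-1}$, with kernel
$f\R[\ve]R^{(k)}+h\fs[\ve]$. We have just seen that $v$ vanishes on this kernel. Hence
there is a $\fg$-valued one-form $\omega$ on $J^{k-1}$ with $v_X=\omega(Z_X)$ for
$X\in f\fs[\ve]$. By (\ref{ops}) the connection $d-\omega$ is flat. Gauging it away, we
obtain
\[
v_X=0\qquad\text{for all }X\in f\fs[\ve].
\]

Now take $X\in f\fs[\ve]$ and any $Y$ in (\ref{B}). We get $Z_Xv_Y=0$, so $v_Y$ is a
constant $\varphi(Y)$. By (\ref{B}), $\varphi$ is a homomorphism. It vanishes on
$f\fs[\ve]$, and $\ve$ is invertible modulo $f$, so it extends to
$\fs[\zeta,\zeta^{-1}]$.

Put $C=U-\varphi(\zeta S)$. Since $[X_+,S]=\zeta[X,S]-\zeta Z_XS$, equation (\ref{A})
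becomes
\[
Z_XC=[\varphi(X),C].
\]
Taking $X\in f\fs[\ve]$ shows that $C$ is constant. Then $C$ commutes with the image of
$\varphi$, so $\nabla_yC=0$, and $C=0$ by Lemma~\ref{van}. With (\ref{V}) this gives
$(U,V)=L_\varphi$.

\subsection{Classification}

Let $(U,V)$ now be any ZCR on any nonempty open set. Choose an open subset and a gauge in
which it takes values in a subalgebra of the least possible dimension, and replace $\fg$
by this subalgebra. The ZCR is then irreducible.

Let $\fz$ be the last term of the upper central series of $\fg$. It is a nilpotent ideal,
and $\fg/\fz$ has zero centre. Gauge transformations of a quotient lift locally, so the
projection of $(U,V)$ to $\fg/\fz$ is irreducible. By Sections 5.2--5.5 we may assume
that this projection is $L_\varphi$, and irreducibility makes $\varphi$ surjective. Every
ideal of $\fs[\ve]$ is the tensor product of $\fs$ with an ideal of $\R[\ve]$. Therefore
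$\fg/\fz\cong\fs\otimes\mathbb A$ for a quotient $\mathbb A$ of $\R[\ve]$.

By Kassel's theorem \cite{Ka}, the kernel of the universal central extension of
$\fs\otimes\mathbb A$ is $\Omega^1_{\mathbb A}/d\mathbb A$. Here it is zero, because
every polynomial one-form in $\ve$ is exact. So all central extensions of $\fg/\fz$
split. Lifting step by step along the upper central series, we obtain a subalgebra
$\mathfrak p\subset\fg$ that maps isomorphically onto $\fg/\fz$. It acts on $\fz$ by
strictly triangular matrices and is perfect, so it acts trivially. Thus
$\fg=\mathfrak p\oplus\fz$ is a direct sum of ideals, and we have proved the main result.

\begin{thm}\label{main}
Let $(U,V)$ be a smooth ZCR, of any order, of the 2-CHE with $\sigma=\pm1$ or of the CHE,
with values in a finite-dimensional real Lie algebra $\fg$. Near every point of a dense
open subset of its domain, $(U,V)$ is gauge equivalent to
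\[
\bigl(\varphi(\zeta S)+U',\ \ \varphi(\zeta^{-1}N+B)+V'\bigr).
\]
Here $\varphi:sl(2,\R)[\zeta,\zeta^{-1}]\to\fg$ is a homomorphism, and $(U',V')$ is a ZCR
with values in a nilpotent subalgebra that commutes with the image of $\varphi$.
\end{thm}

The part $L_\varphi$ cannot be simplified further. Suppose that $g$ takes $L_\varphi$
into a subalgebra $\fg_0$, with local group $G_0$. The class $\bar g\in G/G_0$ satisfies
\[
D_y\bar g=\varphi(\zeta S)\cdot\bar g,\qquad
D_s\bar g=\varphi(\zeta^{-1}N+B)\cdot\bar g .
\]
Looking at the highest variables, as at the start of Section 5.2, we see that $\bar g$
contains no $b_k$ and then that it contains no $a_k$. Hence $\varphi(\zeta\fs)$ fixes
$\bar g$. The space $\zeta\fs$ generates $\zeta\fs[\zeta]$, which maps onto every
finite-dimensional quotient of the loop algebra. So the whole image of $\varphi$ fixes
$\bar g$. If instead $g$ takes $L_\varphi$ to $L_{\varphi'}$, the same argument gives
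$g=g(s)$ and $\varphi'=g^{-1}\varphi g$. We conclude the following.

\begin{thm}\label{rigid}
The ZCR $L_\varphi$ can be gauged into a subalgebra only if a conjugate of that
subalgebra contains the image of $\varphi$. Two ZCRs $L_\varphi$ and $L_{\varphi'}$ are
gauge equivalent only if $\varphi$ and $\varphi'$ are conjugate.
\end{thm}

\subsection{All motions of curves}

We say that a motion of curves is \emph{induced} by the equation if the curves carry a
frame whose $x$- and $t$-equations have local coefficients, as in \cite{T}. In
$\R^{2,1}$ we also require the derivatives of the curve $\tilde\gamma$ to have local
components in this frame. Write the frame as $\widetilde\Psi^{-1}\xi_i\widetilde\Psi$
for a fixed orthonormal basis $\xi_i$ of $\fs$, and let $\iota^2=0$. Then
$\widetilde\Psi(1+\iota\tilde\gamma)$ solves the linear system of a ZCR with values in
the Poincar\'e algebra $\fs\otimes\R[\iota]$.

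We apply Theorem~\ref{main}. A nonzero $\varphi$ is injective on the constant loops
$\fs$. So $\varphi=0$ if $\fg$ contains no copy of $sl(2,\R)$, and in particular if $\fg$
is compact. Nilpotent subalgebras of compact algebras, of $sl(2,\R)$ and of $sl(2,\C)$
are abelian.

Next let $\fg=\fs\otimes\mathbb A$, where $\mathbb A$ is $\R$, $\C$ or $\R[\iota]$, and
let $\varphi\neq0$. After an automorphism, $\varphi$ is the standard inclusion on $\fs$.
For $\R[\iota]$ this uses the conjugacy of Levi factors, and the automorphism comes from
an isometry. By Schur's lemma $\varphi={\rm id}\otimes\ell$, and $\ell$ is a ring
homomorphism because $\varphi$ preserves brackets. Thus $\varphi$ is evaluation at an
invertible element of $\mathbb A$. The centralizer of $\fs$ in $\fg$ is zero, so
$U'=V'=0$.

Evaluation at $\beta+c\iota$ gives the curve $c\gamma$, with $\gamma$ as in (\ref{sym}).
A gauge transformation $g_0(1+\iota M)$ adds $\Psi^{-1}M\Psi$ to this curve. Using also
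Theorem~\ref{rigid}, we arrive at the geometric form of the classification.

\begin{thm}\label{curves}
For the 2-CHE with $\sigma=\pm1$ and for the CHE, the following statements hold near
generic points.
\begin{enumerate}
\item A Lie algebra carries a ZCR that cannot be gauged into a nilpotent subalgebra if
and only if it contains $sl(2,\R)$.
\item The frame equations of every induced motion in a Euclidean space or a sphere are
gauge equivalent to abelian ones. In $\R^3$ the frame is, up to a local function, a
rotation about a fixed axis through the potential of one conservation law.
\item A ZCR with values in $so(2,1)$, respectively $so(3,\C)\cong so(3,1)$, either can be
gauged into an abelian subalgebra or is, up to a gauge transformation and an
automorphism, the pair (\ref{lax}) at a real, respectively complex, value
$\zeta=\beta\neq0$.
\item Every induced motion in $\R^{2,1}$ whose frame equations cannot be made abelian is,
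up to an isometry,
\[
\tilde\gamma=c\,\gamma+\Psi^{-1}M\Psi .
\]
Here $\gamma$ and $\Psi$ are those of Theorem~\ref{real} for a unique real $\beta\neq0$,
$c$ is a real constant, and $M$ is an $\fs$-valued local function.
\end{enumerate}
\end{thm}

The spectral problem used in \cite{T} is the case $\sigma=-1$, $\beta=-\lambda^2$ of
statement 3. By Theorem~\ref{rigid} it cannot be gauged into $so(3,\R)$. By statement 2,
no other choice of local curvatures gives non-abelian frame equations in $\R^3$.

\section{Conclusion}

Up to nilpotent summands, which are integrated by quadratures, all zero-curvature
representations of the 2-CHE and of the CHE come from the standard Lax pair. As a result,
a real non-abelian Lakshmanan equivalence for these equations does not exist in Euclidean
space. In Minkowski space it exists and is invertible, and it is unique up to the
spectral value, a dilation and a local offset. The classification is local, holds at
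generic jets, and concerns finite-dimensional algebras and local coefficients. We have
not listed the nilpotent summands, and coefficients depending on nonlocal variables
remain to be studied.

\end{document}
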